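\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Chains in distributive lattices]
{Partial unimodality for chains in distributive lattices, by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short counting proof is given of the theorem of Bj\"orner and Farley
that the chain numbers of a distributive lattice increase in the first
half of their range and decrease in the last quarter. Only Birkhoff's
representation theorem is assumed. A weighted form of the count extends
the decrease to the last three elevenths.
\end{abstract}

\maketitle

\section{Introduction}

For a finite distributive lattice $L$ of length $d+1\ge 2$, let $c_i$
count the chains with $i+1$ elements in $L\setminus\{0,1\}$.
Neggers \cite{Ne} made a conjecture equivalent to the real-rootedness of
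the {\em chain polynomial} $\sum_i c_it^i$. It was disproved by
Stembridge \cite{Ste}, but its consequence that $c_0,\ldots,c_{d-1}$ is
unimodal appears to remain open. Bj\"orner and Farley \cite{BF} proved
three quarters of the required inequalities. They embed the order
complex of $L\setminus\{0,1\}$ in the boundary of a polytope, invoke
$h$-vector inequalities of Kalai \cite{Ka} and Stanley \cite{St2} that
rest on the hard Lefschetz theorem, and return to the $c_i$ through an
analysis of binomial sums from \cite{Bj}. Analogous results for lattice
polytopes are derived from $h^*$-vector inequalities in \cite{BDHV}.

In this note their theorem is obtained by counting chains directly.

\begin{thm}[Bj\"orner and Farley]\label{main}
For a distributive lattice $L$ of length $d+1$,
$$c_0<\cdots<c_{\lfloor (d-1)/2\rfloor}
\quad\mbox{ and }\quad
c_{\lfloor 3(d-1)/4\rfloor}>\cdots>c_{d-1},$$
except that one inequality becomes an equality in each of two cases:
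\begin{enumerate}
\item[(i)] if $L$ is a chain and $d\ge3$ is odd, then
$c_{(d-3)/2}=c_{(d-1)/2}$;
\item[(ii)] if $L$ is Boolean and $d=2$, then $c_0=c_1$.
\end{enumerate}
\end{thm}

The two exceptions are not listed in \cite[Theorem 1]{BF}. They are
excluded by the standing assumptions $c_0>d$ and $d\ge3$ of
\cite[\S2]{BF}.

We view a chain as an ordered set partition, as in
\cite[\S3.5]{St1}, and merge two neighboring blocks. Counting all
mergers gives the increase (Proposition \ref{up}). This is the standard
argument for pure complexes, in the manner of Sperner \cite{Sp}; see
also Hibi \cite{Hi}. Counting only the mergers of a singleton with the
block after it gives the decrease (Proposition \ref{down}), and replaces
all of the topology and $h$-vector theory. We have not found this second
count, or its refinement in Section 4, in the literature.

\section{Two inequalities for set families}

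Let $\F$ be a family of subsets of an $n$-element set $X$, with
$\emptyset,X\in\F$. A {\em $k$-flag} is a chain
$$\emptyset=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_k=X$$
of members of $\F$. It is determined by its sequence of {\em blocks}
$I_j\setminus I_{j-1}$, $1\le j\le k$, which partition $X$. Merging two
consecutive blocks amounts to deleting one of the sets $I_j$, so the
result is again a flag. Let $a_k$ be the number of $k$-flags.
Throughout, $1\le k\le n-1$.

\begin{prop}\label{up}
If every flag is contained in an $n$-flag, then
$$(n-k)\,a_k\le k\,a_{k+1}.$$
The inequality is strict if, in addition, some two $n$-flags differ in
exactly one member.
\end{prop}

\begin{proof}
Count the pairs $C\subset D$ of a $k$-flag and a $(k+1)$-flag. Each $D$
is in exactly $k$ pairs. Each $C$ is in at least $n-k$, since an
$n$-flag containing $C$ has $n-k$ further members, any one of which can
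be added to $C$. Two $n$-flags that differ in exactly one member contain
a common $k$-flag, and this one is in at least $n-k+1$ pairs.
\end{proof}

\begin{prop}\label{down}
For every family $\F$ as above,
$$(2k+1-n)\,a_{k+1}\le 2(n-k)\,a_k.$$
The inequality is strict if $k\le n-2$ and $\F$ contains an $n$-flag.
\end{prop}

\begin{proof}
If $s$ of the $m$ blocks of a flag are singletons, then
$n\ge s+2(m-s)$. Thus
\begin{equation}\label{single}
\mbox{\em an $m$-flag has at least $2m-n$ singleton blocks.}
\end{equation}
Let $N$ be the number of pairs $(D,x)$ in which $D$ is a $(k+1)$-flag
and $\{x\}$ is a block of $D$ other than the last. By (\ref{single}),
each $D$ is in at least $2(k+1)-n-1$ pairs, so
$$N\ge(2k+1-n)\,a_{k+1}.$$

Given $(D,x)$, merge $\{x\}$ with the next block. This produces a
$k$-flag $C$ in which $x$ lies in a non-singleton block. The map
$(D,x)\mapsto(C,x)$ is injective: to recover $D$, remove $x$ from its
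block and place $\{x\}$ just before what remains. By (\ref{single}), at
most $n-(2k-n)$ elements lie in non-singleton blocks of $C$, so
$$N\le 2(n-k)\,a_k.$$

Finally, if $I_0\subset\cdots\subset I_n$ is an $n$-flag, then the
$(k+1)$-flag $I_0\subset\cdots\subset I_k\subset X$ is in $k$ pairs.
For $k\le n-2$ we have $k>2k+1-n$, so the lower bound on $N$ is strict.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $n=d+1$. By Birkhoff's theorem \cite[\S3.4]{St1}, $L$ is isomorphic
to the family $\F$ of order ideals of an $n$-element poset $X$, ordered
by inclusion. If $I\subsetneq I'$ are ideals, then adding to $I$ a
minimal element of $I'\setminus I$ gives an ideal. Hence every flag is
contained in an $n$-flag, and $a_1,\ldots,a_n$ are positive. To compare
$c_i$ with $c_{i+1}$, put $k=i+2$, so that $c_i=a_k$ and
$c_{i+1}=a_{k+1}$.

\medskip\noindent{\em The increase.}
If $L$ is a chain, then $c_i=\binom{d}{i+1}$, which gives the first
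string of inequalities with exception (i). Otherwise $X$ has
incomparable elements $x,y$. Let $I=\{z: z<x\mbox{ or }z<y\}$, and take
an $n$-flag through the ideals $I$, $I\cup\{x\}$ and $I\cup\{x,y\}$.
Replacing $I\cup\{x\}$ by $I\cup\{y\}$ gives another $n$-flag, so
Proposition \ref{up} is strict. The condition
$i+1\le\lfloor(d-1)/2\rfloor$ says that $k\le n-k$, and then
$$k\,a_k\le(n-k)\,a_k<k\,a_{k+1}.$$

\medskip\noindent{\em The decrease.}
Let $\lfloor3(d-1)/4\rfloor\le i\le d-2$, so that $2\le k\le n-1$. The
lower bound on $i$ says that $4(i+1)>3(d-1)$, that is, $4k\ge3n-1$.
Together with Proposition \ref{down} this gives
$$2(n-k)\,a_{k+1}\le(2k+1-n)\,a_{k+1}\le2(n-k)\,a_k.$$
The second inequality is strict if $k\le n-2$, and the first is strict
if $k=n-1$ and $n\ge4$. In the only remaining case $n=3$, and $c_0,c_1$
count the vertices and edges of a nonempty induced subgraph of the
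hexagon formed by the proper nonempty subsets of $X$. Either this
subgraph is a forest, and $c_0>c_1$, or it is the whole hexagon, which
is exception (ii). \hfill$\Box$

\section{A remark on the remaining quarter}

The proof of Theorem \ref{main} is now finished. We add that giving some
weight to blocks of size two lowers the constant $3/4$ to $8/11$.

\begin{prop}\label{weighted}
In the setting of Section 2,
$$(5k+2-2n)\,a_{k+1}\le6(n-k)\,a_k.$$
Hence, in a distributive lattice of length $d+1$, we have $c_i>c_{i+1}$
whenever $8(d-2)/11<i\le d-2$.
\end{prop}

\begin{proof}
Suppose that the $k$-flag $C$ arises from the $(k+1)$-flag $D$ by
merging a block of size $p$ with the next block, of size $q$. Give the
pair $(C,D)$ weight $3$ if $p=1$, weight $1$ if $p=2$ and $q\le2$, and
weight $0$ otherwise.

Fix $C$. A block of size $m$ has at most $\binom mp$ splittings with
first part of size $p$. Its splittings therefore have total weight at
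most $0,6,12,18$ for $m=1,2,3,4$, and at most $3m$ for $m\ge5$. In every
case this is at most $6(m-1)$. Summing over the blocks, the pairs
containing $C$ weigh at most $6(n-k)$.

Fix $D$, with $u$ blocks of size $2$ and $v$ larger blocks, so that
$u+2v\le n-k-1$. Of its $k$ mergers, at most $u$ have $p=2$, at most $v$
have $p\ge3$, and at most $v$ have $p=2$ and $q\ge3$. So the pairs
containing $D$ weigh at least
$$3k-2u-3v-v\ge3k-2(n-k-1)=5k+2-2n.$$
This proves the inequality. For $n=d+1$ and $k=i+2$, the condition
$5k+2-2n>6(n-k)$ reads $11i>8(d-2)$.
\end{proof}

Little more can be gained on this side. For the Boolean lattice, $a_k$
counts all ordered partitions of an $n$-set into $k$ blocks, and these
numbers are concentrated at $k\sim n/(2\ln2)$; see \cite{Be}. Thus
$8/11=0.727\ldots$ cannot be replaced by a constant smaller than
$1/(2\ln2)=0.721\ldots$.

\end{document}
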